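\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\strut\hfill$\blacksquare$\medbreak}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Deformations of Quantum Codes]{Connectedness of Joint
Higher-Rank Numerical Ranges and Deformations of Quantum Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} 15A60, 81P73, 58E05.}
\thanks{{\it Key words and phrases.} Joint higher-rank numerical range,
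signature spectrum, Morse index, stabilizer code, code switching.}

\begin{abstract}
We ask when the quantum codes that detect a given family of errors can
be deformed into one another. For $m$ Hermitian matrices of size
$N>(m+1)k$, we prove that the rank-$k$ projections compressing all of
them to scalars form a path-connected set. This determines, up to a
factor of eight, how many Pauli errors are needed to open a gap in the
Knill--Laflamme signature spectrum. It also shows that there is no gap
for $((n,K,d))$ codes in the Gilbert--Varshamov range. We give a
discrete version for stabilizer codes as well.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the topology of the set of quantum codes that
protect against a fixed family of errors. The motivation comes from two
directions. Numerical work has found that codes of quite different
kinds are often joined by continuous families of codes, and has asked
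how general this is. In code switching, one wants to pass from one code
to another without losing protection on the way.

Let $A=(A_1,\dots,A_m)$ be a tuple of $N\times N$ Hermitian matrices,
and let $\G_k$ be the Grassmannian of rank-$k$ orthogonal projections
on $\bbC^N$. Put
\begin{equation}\label{Zdef}
\Z_k(A)=\{P\in\G_k: PA_jP=\lambda_jP \text{ for some }
\lambda_1,\dots,\lambda_m\in\bbR\}.
\end{equation}
These are the $k$-dimensional codes that {\it detect} $A$
\cite{KL}. The vectors $\lambda=(\lambda_j)$ that occur in
Eq.~(\ref{Zdef}) form the {\it joint rank-$k$ numerical range}
$\Lambda_k(A)$. This notion was introduced for one matrix in \cite{CKZ}
and for tuples in \cite{LP}. The {\it signature spectrum} is
\begin{equation}
\Sigma_k(A)=\{\|\lambda\|_2:\lambda\in\Lambda_k(A)\}.
\end{equation}
Both sets are continuous images of $\Z_k(A)$.

Du, Zhang, Poon and Zeng \cite{DZPZ} asked whether the signature
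spectrum of $((n,K,d))$ codes is an interval, and found intervals for
the parameters $((6,2,3))$ and $((7,2,3))$. Gupta, Sun, He and Zeng
\cite{GSHZ} observed the same behaviour for every family of Pauli
errors that they tested. Sun, Cao, Poon and Zeng \cite{SCPZ} then found
a three-qubit family whose spectrum has a gap. They called for sharper
criteria for connectedness, and left open the case of families defined
by a weight cutoff.

We show that on $n$ qubits, for codes of dimension $K=2^\kappa$ with
$1\le\kappa\le n-3$, the least number of Pauli errors that can produce
a gap lies between $2^n/K-1$ and $8\cdot 2^n/K$. We answer the weight
cutoff question affirmatively for all parameters in the
Gilbert--Varshamov range. We do not resolve it outside that range.

The earlier general criteria are as follows. For $m=2$ the set
$\Lambda_k(A)$ is convex \cite{Woe,LS}. Li and Poon \cite{LP} proved
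that $\Lambda_k(A)$ is star-shaped if $\Lambda_{(m+2)k}(A)$ is
non-empty, which they guarantee when $N$ is at least of order $m^3k$.
The criterion of \cite{SCPZ} requires the algebra generated by the
errors to act with large multiplicities. It does not apply to a weight
cutoff, since the single-qubit errors generate the full matrix algebra.
These criteria concern $\Lambda_k(A)$. Ours is linear in $m$, and
applies to the set of codes itself.

The connectedness theorem is proved in \S\ref{S:main}, together with a
statement about higher homotopy groups. In \S\ref{S:spectra} we apply
it to Pauli errors and construct families showing that the bound has
the right order. In \S\ref{S:stab} we treat stabilizer codes, where the
path can be replaced by a sequence of Pauli measurements. We end with
some comments on code switching (\S\ref{S:end}).

\section{Compression Varieties}\label{S:main}

We study $\Z_k(A)$ as the zero set of the polynomial
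\begin{equation}
f(P)=\sum_{j=1}^m\Big\|PA_jP-\frac{\Tr(PA_j)}{k}\,P\Big\|_2^2,
\qquad P\in\G_k,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. A loss function of
this kind is minimized numerically in \cite{DZPZ}. We will show that
its critical points away from $\Z_k(A)$ have large Morse index. The
first ingredient is a dimension count.

\begin{lem}\label{forms}
Let $q_1,\dots,q_k$ be Hermitian forms on a complex space of dimension
at least $c$. If $q_1+\dots+q_k$ is negative definite, then some $q_i$
is negative definite on a subspace of dimension $\lceil c/k\rceil$.
\end{lem}

\Prf Otherwise each $q_i$ is non-negative on a subspace of codimension
less than $c/k$. These $k$ subspaces have a non-zero vector in common,
and the sum of the forms is non-negative at that vector. \bx

The second ingredient is a standard argument from Morse theory; compare
\cite[\S22]{Mil}. We include it because our zero set may be singular
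and our critical points may be degenerate.

\begin{lem}\label{morse}
Let $M$ be a compact real algebraic manifold, let $f\ge0$ be a
polynomial on $M$, and let $p\ge1$. Suppose that at every critical
point where $f>0$, the Hessian of $f$ is negative definite on a
subspace of dimension $p$. Then $Z=f^{-1}(0)$ is non-empty, and the map
$\pi_i(Z)\to\pi_i(M)$ is bijective for $i\le p-2$ and surjective for
$i=p-1$.
\end{lem}

\Prf The Hessian at a minimum is non-negative, so the minimum of $f$ is
zero. For all small $\varepsilon>0$, the inclusion of $Z$ in
$M_\varepsilon=\{f\le\varepsilon\}$ is a homotopy equivalence
\cite{Dur}. Fix such an $\varepsilon$ that is a regular value of $f$.
The critical points of $f$ outside $M_\varepsilon$ then form a compact
set $C$ disjoint from $M_\varepsilon$.

Choose a smooth function $g$, close to $f$ in the $C^2$ norm, that
equals $f$ near $M_\varepsilon$. We may require that outside
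$M_\varepsilon$ it exceeds $\varepsilon$ and has only non-degenerate
critical points. If $g$ is close enough to $f$, then these critical
points lie near $C$. They have index at least $p$, because in local
coordinates it is an open condition for the matrix of second
derivatives to have $p$ negative eigenvalues. Hence $M$ is obtained
from $M_\varepsilon$, up to homotopy, by attaching cells of dimension
at least $p$. The claim follows. \bx

We now estimate the index. The idea of lowering a sum of squares by
mixing in an unused point appears in Roudneff's proof of Tverberg's
theorem \cite{Rou}. Here an unused vector is mixed into each basis
vector of the code in turn.

\begin{prop}\label{index}
Suppose that $c=N-(m+1)k\ge1$, and let $s=\lceil c/k\rceil$. If $P$ is
a critical point of $f$ with $f(P)>0$, then the Hessian of $f$ at $P$
is negative definite on a real subspace of dimension $2s$.
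\end{prop}

\Prf Write $P=VV^*$ with $V:\bbC^k\to\bbC^N$ an isometry. Let
$B_j=V^*A_jV$, and let $Y_j$ be the traceless part of $B_j$. Then
\begin{equation}\label{fP}
f(P)=\sum_j\Tr(Y_j^2)=\sum_j\Tr(Y_jB_j).
\end{equation}
Let $\mathcal F$ be the orthogonal complement of the sum of the ranges
of $V,A_1V,\dots,A_mV$. It has dimension at least $c$.

Let $e_1,\dots,e_k$ be the standard basis of $\bbC^k$, and put
$\Pi_i=e_ie_i^*$. Given $x\in\mathcal F$ and an index $i$, set
$W=xe_i^*$. Then $V^*W=0$ and $V^*A_jW=0$ for all $j$. Therefore
\[
V_t=(V+tW)(I+t^2W^*W)^{-1/2},\qquad t\in\bbR,
\]
is an isometry, and $V_t^*A_jV_t=B_j+t^2D_{ij}(x)+O(t^4)$, where
\[
D_{ij}(x)=(x^*A_jx)\,\Pi_i-\tfrac12\|x\|^2(\Pi_iB_j+B_j\Pi_i).
\]
As each $Y_j$ is traceless, the projections $P_t=V_tV_t^*$ satisfy
\begin{equation}\label{second}
f(P_t)=f(P)+2t^2q_i(x)+O(t^4),\qquad
q_i(x)=\sum_j\Tr\big(Y_jD_{ij}(x)\big).
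\end{equation}

Each $q_i$ is a Hermitian form on $\mathcal F$. Summing over $i$ gives
\[
\sum_iD_{ij}(x)=(x^*A_jx)I-\|x\|^2B_j,
\]
and so Eq.~(\ref{fP}) yields
\begin{equation}
\sum_{i=1}^kq_i(x)=-f(P)\,\|x\|^2.
\end{equation}
By Lemma~\ref{forms}, some $q_i$ is negative definite on a complex
subspace of $\mathcal F$ of dimension $s$.

For this $i$, the velocity $WV^*+VW^*$ of $P_t$ at $t=0$ is an
injective real-linear function of $x$. Since $P$ is critical,
Eq.~(\ref{second}) shows that the Hessian takes the value $4q_i(x)$ on
this tangent vector. This gives the required subspace. \bx

\begin{thm}\label{main}
Let $A$ be an $m$-tuple of $N\times N$ Hermitian matrices, and suppose
that $N>(m+1)k$. Then:
\begin{itemize}
\item[$(i)$] $\Z_k(A)$ and $\Lambda_k(A)$ are path-connected, and
$\Sigma_k(A)$ is a closed interval;
\item[$(ii)$] with $s=\lceil N/k\rceil-m-1$, the map
$\pi_i(\Z_k(A))\to\pi_i(\G_k)$ is bijective for $i\le2s-2$ and
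surjective for $i=2s-1$;
\item[$(iii)$] if $N>(m+2)k$, then $\Z_k(A)$ is simply connected.
\end{itemize}
\end{thm}

\Prf The integer $s$ is the one in Proposition~\ref{index}. Thus $(ii)$
follows from Lemma~\ref{morse} with $M=\G_k$ and $p=2s$. The
Grassmannian is path-connected and simply connected. Since $s\ge1$, the
compact set $\Z_k(A)$ is path-connected, and so are its continuous
images. This proves $(i)$. In case $(iii)$ we have $s\ge2$. \bx

The next example shows that the bound $(m+1)k$ is asymptotically exact
when $m$ and $k$ are both large.

\begin{prop}
Let $m\ge3$, $k\ge2$ and $N=(m-1)(k-1)+2$. There is an $m$-tuple of
$N\times N$ Hermitian matrices for which $\Lambda_k(A)$ and
$\Sigma_k(A)$ each consist of two points.
\end{prop}

\Prf Write $\bbC^N=\bbC^k\oplus\bbC^k\oplus(\bbC^{k-1})^{m-3}$. Let
$A_1$ be the projection onto the first summand, and let $A_4,\dots,A_m$
be the projections onto the copies of $\bbC^{k-1}$. Define $A_2$ and
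$A_3$ by $A_2+iA_3=uw^*$, where $u$ and $w$ are unit vectors in the
first and second summands.

Let $V$ be an isometry with $V^*A_jV=\lambda_jI_k$ for all $j$. For
$j\ge4$ this matrix has rank less than $k$, so it vanishes. Thus $V$
has only two non-zero blocks $V_1,V_2$, and they satisfy
$V_1^*V_1=\lambda_1I$ and $V_2^*V_2=(1-\lambda_1)I$. If
$0<\lambda_1<1$, then both blocks are invertible. In that case
$V^*uw^*V$ has rank one and is not scalar. So the range of $V$ is one
of the first two summands, and $\lambda$ is $(1,0,\dots,0)$ or $0$.
Both cases occur. \bx

\section{Signature Spectra}\label{S:spectra}

We turn to $n$ qubits, so that $N=2^n$, and we write $K$ for the
dimension of the code. A {\it Pauli family} is a tuple
$E=(E_1,\dots,E_m)$ of distinct non-identity tensor products of
$I,X,Y,Z$.

We use the usual labelling of these products by vectors
$v\in\bbF_2^{2n}$. The operators $\sigma_u$ and $\sigma_v$ commute
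exactly when the symplectic form $[u,v]$ vanishes. A stabilizer code of
dimension $2^\kappa$ corresponds, up to signs, to an isotropic subspace
$S$ of dimension $n-\kappa$. It detects $\sigma_e$ if $e\in S$ or
$e\notin S^\perp$, and in the second case the coefficient of $\sigma_e$
is zero. For $\kappa\ge1$ it detects no other $\sigma_e$ \cite{CRSS}.

\begin{cor}\label{pauli}
If $E$ is a Pauli family with $(m+1)K<2^n$, then $\Z_K(E)$ is
path-connected and $\Sigma_K(E)$ is a closed interval. If moreover $K$
is a power of two, then $\Z_K(E)$ contains a stabilizer code with
$\lambda=0$, so the interval starts at zero.
\end{cor}

\Prf The first claim is Theorem~\ref{main}. The second is the counting
argument of \cite{CRSS}. Let $K=2^\kappa$, and choose an isotropic
subspace $S$ of dimension $n-\kappa$ uniformly at random. A fixed
non-zero vector lies in $S^\perp$ with probability
$(2^{n+\kappa}-1)/(4^n-1)<K/2^n$. Hence for some $S$, none of the $m$
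errors has its label in $S^\perp$. \bx

An $((n,K,d))$ code is one that detects every Pauli operator of weight
less than $d$. Including the identity, the number of these operators is
\[
B(n,d)=\sum_{j<d}3^j\binom nj .
\]

\begin{cor}\label{cutoff}
Suppose that $K\,B(n,d)<2^n$. Then any two $((n,K,d))$ codes are joined
by a continuous path of $((n,K,d))$ codes, and the signature spectrum
is a closed interval. If $K$ is a power of two, then every such code is
joined to a pure stabilizer code.
\end{cor}

The hypothesis is the quantum Gilbert--Varshamov condition. For
instance, it holds for $((n,2,3))$ codes whenever $n\ge10$. Since
Theorem~\ref{main} applies to arbitrary Hermitian matrices, the first
assertion also holds in local dimension $q$, with $2^n$ replaced by
$q^n$ and $3^j$ by $(q^2-1)^j$.

\begin{rem}
Let $K=2^{Rn}$ and $d=\delta n$ with $\delta<3/4$. Put
$H=h(\delta)+\delta\log_23$, where $h$ is the binary entropy.
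Corollary~\ref{cutoff} applies for large $n$ whenever $R<1-H$. The
star-shapedness criterion of \cite{LP}, combined with the
Gilbert--Varshamov bound, gives an interval only for $R<1-2H$.
\end{rem}

We next show that Corollary~\ref{pauli} is sharp up to a constant, for
all lengths and all rates. A first example of a gap, on three qubits,
is in \cite{SCPZ}. The point of the construction below is that it uses
few errors.

\begin{thm}\label{threshold}
Let $K=2^\kappa$ with $1\le\kappa\le n-3$. Let $\mu(n,K)$ be the least
size of a Pauli family on $n$ qubits for which $\Sigma_K(E)$ is
disconnected. Then
\[
\frac{2^n}{K}-1\ \le\ \mu(n,K)\ \le\ 8\cdot\frac{2^n}{K}-6 .
\]
\end{thm}

\Prf The lower bound follows from Corollary~\ref{pauli}. For the upper
bound, let $\ell=n-\kappa+1\ge4$. The errors will act on the first
$\ell$ qubits, and the other qubits form a space of dimension $K/2$.
Index the computational basis of the first $\ell$ qubits by
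\[
z=(a,b,y)\in\bbF_2\times\bbF_2^2\times\bbF_2^{\ell-3}.
\]
Fix a non-zero $\gamma\in\bbF_2^{\ell-3}$, and define
\[
F=\{(\alpha,\beta,\gamma):\alpha=0\text{ or }\beta=0\},\qquad
T=\{(1,b,0):b\ne0\}.
\]
These sets have five and three elements respectively. Let $E$ consist
of the following operators, taken up to phase:
\begin{itemize}
\item[$(a)$] $Z^w$, for all non-zero $w\notin F$;
\item[$(b)$] $X^tZ^w$, for all $t\in T$ and all $w$.
\end{itemize}
There are $4\cdot2^\ell-6=8\cdot2^n/K-6$ of them. We claim that
$\Sigma_K(E)=\{1,\sqrt3\}$.

Write an isometry on $\bbC^K$ as $V=\sum_z|z\rangle\otimes V_z$, where
each $V_z$ is a $(K/2)\times K$ matrix. Then
\begin{equation}\label{fourier}
V^*X^tZ^wV=\sum_z(-1)^{w\cdot z}\,V_{z+t}^*V_z .
\end{equation}
Let $M(z)$ be the traceless part of $V_z^*V_z$. By Eq.~(\ref{fourier}),
the errors $(a)$ are detected exactly when the Fourier transform of $M$
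is supported in $F$. This means that
\begin{equation}\label{Mform}
M(a,b,y)=(-1)^{\gamma\cdot y}\big(M_1(a)+M_2(b)\big)
\end{equation}
for some matrix-valued functions $M_1$ and $M_2$. Likewise, the errors
$(b)$ are detected exactly when $V_{z+t}^*V_z$ is scalar for all $z$
and all $t\in T$. This matrix has rank at most $K/2$, so the condition
is
\begin{equation}\label{excl}
V_{z+t}^*V_z=0\qquad\text{for all $z$ and all $t\in T$}.
\end{equation}
In particular, the errors $(b)$ contribute nothing to $\|\lambda\|_2$.

Suppose that $V$ detects $E$. The kernel of $V_z$ has dimension at
least $K/2$, so the least eigenvalue of $M(z)$ has multiplicity at
least $K/2$. By Eq.~(\ref{Mform}), the matrix $-M(z)$ is also a value
of $M$. Hence the greatest eigenvalue of $M(z)$ has multiplicity at
least $K/2$ as well. It follows that
\[
V_z^*V_z=\|M(z)\|\,I+M(z),
\]
where $\|\cdot\|$ is the operator norm, and that $V_z$ is zero if
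$M(z)=0$ and is surjective otherwise.

Consider the non-empty set
$\Omega=\{(a,b):M_1(a)+M_2(b)\ne0\}$. If $V_z$ is surjective, then
Eq.~(\ref{excl}) forces $V_{z+t}=0$. So no two points of $\Omega$
differ in both coordinates, and $\Omega$ lies in a line $\{a=a_0\}$ or
a line $\{b=b_0\}$. In the first case $M_1(a)+M_2(b)$ vanishes for
$a\ne a_0$ and all $b$, so $M_2$ is constant. In the second case $M_1$
is constant, for the same reason. In either case $\Omega$ is the whole
line, and $M_1+M_2$ is constant on it.

Thus the probability distribution $\Tr(V_z^*V_z)/K$ is uniform on
$\{z:a=a_0\}$ or on $\{z:b=b_0\}$. The coefficient of $Z^w$ is its
Fourier coefficient at $w$. In the first case this is $\pm1$ for
$w=(1,0,0)$ and zero for every other $w\ne0$. In the second case it is
$\pm1$ for the three non-zero vectors $w=(0,\beta,0)$ and zero for
every other $w\ne0$. None of these four vectors lies in $F$, so
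$\|\lambda\|_2$ equals $1$ or $\sqrt3$.

Both values occur. Put $V_z=0$ off the chosen line. On the line, let
$V_z$ be a fixed normalizing constant times $(I\ \ 0)$ if
$\gamma\cdot y=0$, and the same constant times $(0\ \ I)$ if
$\gamma\cdot y=1$. Then $V$ is an isometry satisfying
Eqs.~(\ref{Mform}) and~(\ref{excl}). \bx

The families in this proof are not defined by a weight cutoff. So the
following part of the question in \cite{DZPZ,SCPZ} remains open.

\begin{prob}
{\rm Can the signature spectrum of $((n,K,d))$ codes have a gap when
$K\,B(n,d)\ge2^n$?}
\end{prob}

\section{Stabilizer Paths}\label{S:stab}

The paths given by Theorem~\ref{main} need not be generated by Pauli
operators, even when their endpoints are stabilizer codes. In this
section we show that a slightly stronger hypothesis gives a short path
made of Pauli rotations. Each rotation can be carried out by a
measurement.

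Clifford unitaries, taken modulo Pauli operators and phases, form the
group $G=\mathrm{Sp}(2n,\bbF_2)$. The rotation
$R_v=(I+i\sigma_v)/\sqrt2$ represents the transvection
\[
\tau_v(x)=x+[x,v]\,v .
\]
The transvections are involutions that generate $G$, and those with
$v\ne0$ are all conjugate. We need an expansion estimate for them. It
is a simple case of the character bounds for groups of Lie type studied
by Gluck \cite{Glu}, and we give a direct proof with an explicit
constant.

\begin{lem}\label{expand}
Let $\C$ be a non-empty subset of $G$ with $|\C|\le|G|/2$. If $g\in\C$
and $v\in\bbF_2^{2n}$ are chosen uniformly and independently, then
$\tau_vg\notin\C$ with probability at least $1/8$.
\end{lem}

\Prf Let $\pi$ be a non-trivial irreducible unitary representation of
$G$. The average of $\pi(\tau_v)$ over all $v$ is Hermitian and
commutes with $\pi$, so it is a real scalar $c_\pi$. We first show that
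$c_\pi\le3/4$.

Write vectors as pairs $(a,b)$ with $a,b\in\bbF_2^n$. Let $L=\{b=0\}$
and $L'=\{a=0\}$, and let $U$ and $U'$ be the subgroups generated by
the $\tau_v$ with $v\in L$ and $v\in L'$ respectively. For $v=(u,0)$ we
have $\tau_v(a,b)=(a+uu^Tb,\,b)$. The matrices $uu^T$ span the
symmetric matrices, so $U$ is the abelian group of all maps
$(a,b)\mapsto(a+Bb,\,b)$ with $B$ symmetric.

If $b\ne0$, choose $u$ with $u\cdot b=1$. Then the symmetric matrix
$B=au^T+ua^T+(a\cdot b)uu^T$ satisfies $Bb=a$. Thus every vector
outside $L$ is carried into $L'$ by an element of $U$. It follows that
the group generated by $U$ and $U'$ contains every transvection, and so
it is $G$. The fixed subspaces of $\pi(U)$ and $\pi(U')$ therefore meet
only in zero. Since $U$ and $U'$ are conjugate, each of these subspaces
has dimension at most $\frac12\dim\pi$.

A non-trivial character of $U$ takes the value $(-1)^{Q(u)}$ at
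$\tau_{(u,0)}$, where $Q$ is a non-zero function on $\bbF_2^n$ of
degree at most two. Such a function is non-zero at a quarter or more of
the points, so the average of $(-1)^{Q(u)}$ is at most $1/2$. Hence the
average of $\Tr\pi(\tau_v)/\dim\pi$ over $v\in L$ is at most
$\frac12+\frac12\cdot\frac12=\frac34$. This normalized trace equals $1$
at $v=0$, and has a single value, at most $1$, at all other $v$. Its
average over all of $\bbF_2^{2n}$ is therefore no larger than its
average over $L$. This proves $c_\pi\le3/4$.

Now split the indicator function of $\C$ into a constant and a function
of mean zero. With $\delta=|\C|/|G|$, the probability that
$\tau_vg\in\C$ is at most $\delta+\frac34(1-\delta)\le\frac78$. \bx

We regard a Clifford unitary $C$ as an encoder of $\kappa\ge1$ qubits,
by means of $\phi\mapsto C(\phi\otimes|0\cdots0\rangle)$.

\begin{thm}\label{switch}
Let $E$ be a Pauli family, let $K=2^\kappa$, and suppose that
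$16(m+1)K\le2^n$. Let $C$ and $C'$ be Clifford encoders whose codes
detect $E$. Then there are vectors $v_1,\dots,v_r$, with $r\le72n^2$,
such that:
\begin{itemize}
\item[$(i)$] $R_{v_r}\cdots R_{v_1}C$ equals $C'$ up to a Pauli
operator and a phase;
\item[$(ii)$] for each $j$ and each $\theta\in[0,\pi/4]$, the code of
$e^{i\theta\sigma_{v_j}}R_{v_{j-1}}\cdots R_{v_1}C$ detects $E$;
\item[$(iii)$] on the current code, each $R_{v_j}$ can be carried out
by one Pauli measurement followed by a Pauli correction.
\end{itemize}
\end{thm}

\Prf Let $\mathcal E\subseteq\bbF_2^{2n}$ consist of zero and the
labels of the errors. Let $S_0$ be the stabilizer space of the trivial
encoder, and put $S_g=gS_0$ for $g\in G$. Call $g$ {\it good} if the
code with stabilizer space $S_g$ detects $E$. Join $g$ to $\tau_vg$ by
an edge if both are good and $v\notin S_g^\perp$. This relation is
symmetric, because $\tau_v$ is an involution that fixes $v$.

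Suppose that $g$ is good and $v\notin\mathcal E+S_g^\perp$. We claim
that $g$ and $\tau_vg$ are joined. Certainly $v\notin S_g^\perp$. A
label $e\in\mathcal E$ is detected by $\tau_vS_g$ exactly when
$\tau_ve$ is detected by $S_g$, and $\tau_ve$ is either $e$ or $e+v$.
The first is detected because $g$ is good. The second is detected
because $e+v\notin S_g^\perp$. This proves the claim. The vectors $v$
that we excluded make up a fraction at most $(m+1)K/2^n\le1/16$ of
$\bbF_2^{2n}$.

Let $\C$ be a set of good elements with $|\C|\le|G|/2$. By
Lemma~\ref{expand} and the claim, at least $4^n|\C|/16$ pairs $(g,v)$
with $g\in\C$ give an edge that leaves $\C$. Each element of $G$ has
the form $\tau_vg$ for exactly $4^n$ pairs $(g,v)$. So $\C$ has at
least $|\C|/16$ neighbours outside itself.

Thus a ball in the graph grows by a factor of at least $17/16$ at each
step, until it contains more than half of $G$. We have $(17/16)^{12}>2$
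and $|G|<2^{2n^2+n}$. So every ball of radius $12(2n^2+n)$ contains
more than half of $G$, and any two such balls meet. The classes of $C$
and $C'$ are therefore joined by a path of length at most
$24(2n^2+n)\le72n^2$. This gives $(i)$.

Consider one edge of the path, given by the vector $v$. The operator
$e^{-i\theta\sigma_v}\sigma_e\,e^{i\theta\sigma_v}$ is a linear
combination of $\sigma_e$ and $R_v^*\sigma_eR_v$. For $e\in\mathcal E$,
both of these compress to scalars on the current code, since both ends
of the edge are good. This proves $(ii)$.

Finally, since $v\notin S_g^\perp$, some stabilizer $s$ of the current
code anticommutes with $\sigma_v$. Then $\sigma'=i\sigma_vs$ is a
Hermitian Pauli operator that anticommutes with $s$. For a code vector
$\psi$ we have $R_v\psi=(I+\sigma')\psi/\sqrt2$. Measuring $\sigma'$
produces $(I\pm\sigma')\psi/\sqrt2$, and when the outcome is negative,
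applying $s$ changes the minus sign to a plus. This proves $(iii)$. \bx

\begin{rem}
The hypothesis of Theorem~\ref{switch} is optimal up to the constant.
The two codes at the end of the proof of Theorem~\ref{threshold} are
stabilizer codes, and they have different values of $\|\lambda\|_2$. A
Pauli operator does not change this value. Since the spectrum has only
two points, no path satisfying $(i)$ and $(ii)$ joins these codes,
although $(m+1)K<8\cdot2^n$.
\end{rem}

\section{Concluding Remark}\label{S:end}

We close with the meaning of these results for code switching. Colladay
and Mueller \cite{CM} showed how to convert one stabilizer code into
another by measuring new generators one at a time, but their
intermediate codes may have smaller distance. Huang and Newman
\cite{HN} showed that the distance can be preserved if one adds
$O(d\log(n/d))$ ancilla qubits. By Theorem~\ref{switch}, no ancillas
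are needed for two $[[n,\kappa,d]]$ codes when
$2^{n-\kappa}\ge16\,B(n,d)$. Outside this range, the theorem applies
after appending $p$ qubits in the state $|0\rangle$, as soon as
$2^{n+p-\kappa}\ge16\,B(n+p,d)$. Unlike \cite{HN}, we give no efficient
method for finding the path. Also, the measured operators may have
large weight, so preserving the distance does not by itself make the
procedure fault-tolerant.

Gottesman and Zhang \cite{GZ} describe certain fault-tolerant gates as
monodromies of a flat projective connection over a set of codes. By
Theorem~\ref{main}$(iii)$, the set of all $((n,K,d))$ codes is simply
connected when $K\,(B(n,d)+1)<2^n$. In this range, a flat projective
connection defined over the whole set has trivial monodromy. Any
non-trivial gate of this kind must therefore come from a restriction on
the codes that goes beyond their distance.

\end{document}
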